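\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathsf X}
\newcommand{\W}{\mathsf W}
\newcommand{\g}{\mathfrak g}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\bL}{\mathbf L}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

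\begin{document}

\begin{center}
{\Large Vertex Operators of Elliptic Algebras and\\[1mm]
Elliptic Stable Envelopes for Arbitrary Quiver Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For any finite quiver we construct type I and type II vertex operators on the level-one modules of its elliptic currents. They are screened operators whose kernels are elliptic stable envelopes. We prove that they are the unique intertwiners for the standard comultiplication, that their compositions converge and reproduce the shuffle product, and that their matrix elements are the $\mathrm K$-theoretic vertex functions with descendants. At level one, this proves a conjecture of Konno and Smirnov in all simply laced finite and affine types. They had treated the cyclic quiver under additional assumptions. The main tool is a generation theorem for stable envelopes, which reduces each relation to the case of one screening current of each kind.
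\end{abstract}

\section{Introduction}

Elliptic quantum groups can be approached from two sides. The algebras $U_{q,p}(\widehat\g)$ \cite{JKOS,FKO} and their toroidal analogues $U_{t_1,t_2,p}(\g_{tor})$ \cite{KO} are generated by elliptic currents, which have free field realizations at level one. On the geometric side, the elliptic stable envelopes of Aganagic and Okounkov \cite{AO} attach to every quiver a solution of the dynamical Yang--Baxter equation. Konno and Smirnov expect vertex operators to connect the two sides.

\begin{conj}[{\cite[Conjecture 1.1]{KS}}]\label{conj}
Consider the quiver varieties of the finite or affine Dynkin type of the algebra.
\begin{itemize}
\item[(1)] The intertwiners for the standard comultiplication are screened operators whose kernels are elliptic stable envelopes.
\item[(2)] Composing them amounts to taking the shuffle product of the kernels.
\item[(3)] Their vacuum expectation values are the $\mathrm K$-theoretic vertex functions.
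\end{itemize}
\end{conj}

Three families of examples have been studied, all at level one.
\begin{itemize}
\item[1)] The linear quiver, framed at an end vertex. The operators go back to \cite{LP,AJMP,JKOS,KK}, and their kernels were identified with stable envelopes in \cite{K17,K18}.
\item[2)] The Jordan quiver \cite{KS1}.
\item[3)] The cyclic quiver with $N\geq3$ vertices \cite{KS}.
\end{itemize}
In 2) and 3) the operators are defined by explicit formulas for stable envelopes of isolated fixed points. The exchange relations of \cite{KS} assume that the $R$-matrix is invariant under a dynamical shift. The intertwining property assumes a universal $L$-operator which acts at level one as a product of two vertex operators. Whether every intertwiner has the proposed form is not addressed there.

We treat all quivers at once, with loops and multiple edges allowed, and we need neither assumption.

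\begin{thm}\label{main}
Let $Q$ be a finite quiver and let the parameters be generic. There are screened operators $\Phi$ and $\Psi^*$ on the level-one modules whose kernels are the elliptic stable envelopes of the quiver varieties $\cM(\bv,\bw)$. They have the following properties.
\begin{itemize}
\item[(1)] The normalized product of $\Phi(q\bu)$ and $\Psi^*(\bu)$ is a well-defined operator $L(\bu)$ satisfying $RLL=LLR^*$. It is the only solution whose first Gauss coordinates are the half currents. The operators $\Phi$ and $\Psi^*$ are intertwiners for the standard comultiplication, and every intertwiner is a scalar multiple of one of them.
\item[(2)] Compositions converge, continue meromorphically, and are given by the shuffle product. Operators of the same type exchange by the elliptic $R$-matrix, and operators of different types commute up to a scalar.
\item[(3)] The matrix elements of $\Phi$ are the vertex functions with descendants of $\cM(\bv,\bw)$. The vacuum expectation values are those without descendants.
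\end{itemize}
\end{thm}

The precise statements are Theorems \ref{comp}, \ref{VF}, \ref{local}, \ref{RLL}, \ref{rigid} and \ref{unique}. They give Conjecture \ref{conj} at level one for the finite and affine ADE quivers and the Jordan quiver, with any framing. When the torus fixed points are not isolated, the components are labelled by a basis of the cohomology of the fixed locus.

As in \cite{KS}, the standard comultiplication is defined on the entries of $L$, and $L$ acts on elliptic cohomology by the $R$-matrix. We do not construct $L$ inside the abstract current algebra, and we do not compare elliptic cohomology with the $q$-Fock modules \cite[Conjectures 3.11 and 5.3]{KS}. Higher levels are not covered. Neither are the non-simply-laced types, which have no Nakajima variety.

The kernels are Okounkov's nonabelian stable envelopes \cite{Ok2}, and part (3) rests on his integral formula. The description of vertex functions as free field correlators is due to \cite{AFO}, and screening currents for general quivers appear in \cite{KP}. The shuffle formula for stable envelopes is Botta's \cite{Bo}. Building $L$ from two vertex operators is Miki's idea \cite{Mi}. The new ingredient is Theorem \ref{gen}: for large framing, every kernel with at least two variables is a sum of shuffle products of smaller ones. It plays the role that generation in degree one plays for trigonometric shuffle algebras \cite{Ne}, and it follows from a Koszul complex on a power of the elliptic curve.

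Section 2 sets up the currents, and Section 3 deals with stable envelopes. The vertex operators are constructed in Section 4 and their matrix elements are computed in Section 5. Section 6 contains the exchange relations. Section 7 is about the $L$-operator and the intertwining property.

\section{Elliptic Currents and Their Level-One Representation}

\subsection{Parameters}

Let $I$ be the vertex set of $Q$, let $H$ be the set of arrows of its double, and let $\bar e$ be the reverse of $e\in H$. Put
\[
g_{ij}=\#\{e\in H\mid e:i\to j\},\qquad a_{ij}=2\delta_{ij}-g_{ij},\qquad A=(a_{ij}),\qquad d_i=a_{ii}/2 .
\]
The unit vectors of $\Z^I$ are written $\alpha_i$. Fix $z^\circ\in(\C^\times)^I$ and nonzero numbers $p,q,t_e$ $(e\in H)$ with
\[
\hbar=q^2=t_et_{\bar e},\qquad p^*=p/\hbar,\qquad |q|,|t_e|<1,\qquad |p|<|\hbar|^2 .
\]
All parameters are taken \emph{generic}, that is, outside a set of measure zero. We write
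\[
\phi(x)=\prod_{m\geq0}(1-p^mx),\qquad \theta(x)=\phi(x)\phi(p/x),
\]
so that $\theta(px)=\theta(1/x)=-x^{-1}\theta(x)$. The function $\theta^*$ has $p^*$ in place of $p$. For $m\neq0$ set
\[
c_{ij}(m)=(q^m+q^{-m})\delta_{ij}-\sum_{e:i\to j}(t_e/q)^m,\qquad
\rho_m=q^m\,\frac{1-p^{*m}}{1-p^m}.
\]
Then $c(-m)={}^tc(m)$ and $\rho_{-m}=\rho_m$, and the matrices $c(m)$ are invertible.

\subsection{Level-one representation}

Let $\cH=\C[b_{i,-m}\mid i\in I,\ m>0]$ be the Fock module of the Heisenberg algebra
\[
[b_{i,m},b_{j,m'}]=\delta_{m+m',0}\;m\,c_{ij}(m)/\rho_m ,
\]
and put $\beta_{k,m}=\sum_lc(m)^{-1}_{kl}b_{l,m}$. Thus $[\beta_{k,m},b_{j,-m}]=\delta_{kj}m/\rho_m$. We abbreviate $\X(a_m;x)=\no{\exp\sum_{m\neq0}a_mx^{-m}/m}$.

A \emph{sector} is a triple $(\bn,\bL,z)$ with $\bn,\bL\in\Z^I$ and $z\in z^\circ\hbar^{\Z^I}$. Its weight and its second dynamical parameter are
\[
h=\bL+A\bn,\qquad z^*=z\hbar^{-h}.
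\]
Each sector carries a copy of $\cH$, and $\cF_\bL$ is the sum of these copies over $\bn$ and $z$. Operators are understood through their matrix elements.

Order the set $I$. Put $\epsilon_{ij}=\prod_{e:i\to j}(-t_e/q)$ for $i<j$ and $\epsilon_{ij}=1$ for $i\geq j$, and extend $\epsilon$ bimultiplicatively to $\Z^I$. The operator $e^{\bn'}$ adds $\bn'$ to $\bn$ and multiplies by $\epsilon(\bn',\bn)$. The operator $e^{\pm\Lambda_k}$ adds $\pm\alpha_k$ to $\bL$. The elliptic currents and the \emph{top components} are
\begin{align*}
E_i(x)&=e^{\alpha_i}x^{h_i+d_i}\,\X(-b_{i,m};x),&
F_i(x)&=e^{-\alpha_i}x^{-h_i+d_i}\,\X(\rho_mb_{i,m};x),\\
\Psi^*_k(u)&=e^{-\Lambda_k}(-u)^{-n_k}\,\X(\beta_{k,m};u),&
\Phi_k(u)&=e^{\Lambda_k}(-u)^{n_k}\,\X(-\rho_m\beta_{k,m};u).
\end{align*}
By definition $E_i,\Psi^*_k$ preserve $z$, and $F_i,\Phi_k$ preserve $z^*$. This determines the target sectors.

For the cyclic quiver these are, up to normalization, the operators of \cite[Theorem 3.6 and Sec.~5.1]{KS}. Rescaling the arguments color by color reduces the $t_e$ to two values $t_1,t_2$. For a tree it reduces them to $q$, and one gets the level-one modules of \cite{FKO,KO}.

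The substitution
\begin{equation}\label{sym}
(p,q,t_e,z)\mapsto(p^*,q^{-1},t_{\bar e}^{-1},1/z^*),\qquad
(b_{i,m},\bn,\bL)\mapsto(-\rho_mb_{i,m},-\bn,-\bL)
\end{equation}
fixes $c(m)$ and $\epsilon$, and interchanges $(F,\Phi)$ with $(E,\Psi^*)$.

\subsection{Operator product expansions}

Let $\bx=(x_1,\dots,x_\ell)$ be variables of colors $i_a\in I$, and let $\bu=(u_r)$ be framing variables of colors $k_r\in I$. Let $v_i$ and $w_i$ be the numbers of variables of color $i$ in $\bx$ and $\bu$. For $x,y,u$ of colors $i,j,k$ define
\begin{gather*}
\zeta(x,y)=\epsilon_{ij}\,x^{a_{ij}}\Bigl(\frac{\theta(\hbar y/x)}{\theta(x/y)}\Bigr)^{\delta_{ij}}\prod_{e:i\to j}\theta(t_{\bar e}x/y),\\
\zeta(x,u)=\bigl(x^{-1}\theta(qx/u)\bigr)^{\delta_{ik}},\qquad
\zeta(u,x)=\bigl(-u^{-1}\theta(qu/x)\bigr)^{\delta_{ik}},\qquad \zeta(u,u')=1 .
\end{gather*}
Under $x\mapsto px$,
\begin{equation}\label{mult}
\frac{\zeta(x,y)}{\zeta(y,x)}\ \text{ is multiplied by }\hbar^{a_{ij}},\qquad
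\frac{\zeta(x,u)}{\zeta(u,x)}\ \text{ is multiplied by }\hbar^{-\delta_{ik}} .
\end{equation}
Put $\zeta(\bx;\bu)=\prod_{a<b}\zeta(x_a,x_b)\prod_{a,r}\zeta(x_a,u_r)$ and
\[
\gamma(\bx;\bu)=\prod_{a\neq b}\Biggl[\Bigl(\frac{\phi(x_b/x_a)}{\phi(p^*x_b/x_a)}\Bigr)^{\delta_{i_ai_b}}\prod_{e:i_a\to i_b}\frac1{\phi(t_ex_b/x_a)}\Biggr]
\prod_{i_a=k_r}\frac1{\phi(qu_r/x_a)\phi(qx_a/u_r)} .
\]
In a normal ordered product we evaluate $h$ and $\bn$ on the source sector and combine the operators $e^{\pm\alpha_i}$ into one. Let
\[
\Phi(\bu)=\no{\textstyle\prod_r\Phi_{k_r}(u_r)},\qquad
\cN(\bx;\bu)=\no{F_{i_1}(x_1)\cdots F_{i_\ell}(x_\ell)\Phi(\bu)} .
\]

\begin{prop}\label{OPE}
\begin{itemize}
\item[(1)] $F_{i_1}(x_1)\cdots F_{i_\ell}(x_\ell)\Phi(\bu)=\zeta(\bx;\bu)\gamma(\bx;\bu)\cN(\bx;\bu)$. For any other order of the factors, $\zeta$ is taken over the pairs in that order.
\item[(2)] $\Phi_k(u)E_i(y)=E_i(y)\Phi_k(u)=(y-u)^{\delta_{ik}}\no{E_i(y)\Phi_k(u)}$, and similarly for $\Psi^*_k$ and $F_i$. For $i\neq j$ the currents $E_i$ and $F_j$ commute.
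\item[(3)] There is a constant $r_i^0$ such that
\[
[E_i(y),F_i(x)]=r^0_i\bigl(\delta(y/qx)\,q^{h_i}\psi_i(x)-\delta(qy/x)\,q^{-h_i}\psi_i(x/p)\bigr),
\]
where $\delta(w)=\sum_{m\in\Z}w^m$ and $\psi_i(x)$ is $\X\bigl(\frac{q^m-q^{-m}}{1-p^m}b_{i,m};x\bigr)$ followed by the shift of sectors.
\end{itemize}
\end{prop}

\begin{proof}
The contraction of $\X(a_m;x)$ with $\X(a'_m;y)$ is $\exp(-\sum_{m>0}[a_m,a'_{-m}](y/x)^m/m^2)$. With $w=y/x$, this gives for $F_i(x)F_j(y)$
\[
\Bigl(\frac{\phi(w)\phi(\hbar w)}{\phi(pw)\phi(p^*w)}\Bigr)^{\delta_{ij}}\prod_{e:i\to j}\frac{\phi(p^*t_ew)}{\phi(t_ew)} .
\]
For $F_k$ and $\Phi_k$, in either order, it gives $\phi(pw/q)/\phi(qw)$. For $E_k$ and $\Phi_k$ it gives $1-w$. For $E_i(x)F_j(y)$ and $F_i(x)E_j(y)$ with $i\ne j$ it gives $\prod_{e:i\to j}(1-t_ew/q)$. Adding the zero modes yields (1) and (2).

The products $E_i(y)F_i(x)$ and $F_i(x)E_i(y)$ are the two expansions of
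\[
r_i(y/x)\,(y/x)^{h_i}\,\no{\exp\sum_{m\ne0}\frac{b_{i,m}}m(\rho_mx^{-m}-y^{-m})},\qquad
r_i(w)=\frac{w^{d_i}\prod_{e:i\to i}(w-t_e/q)}{(w-q)(w-q^{-1})}.
\]
Since $r_i(w)=r_i(1/w)$, the residues of $r_i(w)\,dw/w$ at $q^{\pm1}$ are opposite. Finally $\rho_m-q^{-m}=p^{-m}(\rho_m-q^m)=(q^m-q^{-m})/(1-p^m)$. This proves (3).
\end{proof}

The contraction of two top components $Y=\X(Y_m\beta_{k,m};u)$ and $Y'=\X(Y'_m\beta_{l,m};u')$ is
\begin{equation}\label{contr}
\langle YY'\rangle=\exp\Bigl(-\sum_{m>0}\frac{Y_mY'_{-m}}{m\rho_m}\,c(m)^{-1}_{kl}\,(u'/u)^m\Bigr).
\end{equation}
It is meromorphic in $u'/u\in\C$. Indeed, for large $m$ the coefficient of $(u'/u)^m/m$ is an absolutely convergent sum $\sum n_\chi\chi^m$, with $n_\chi\in\Z$ and monomials $\chi\to0$. Each term contributes a power of $1-\chi u'/u$.

For operators built on top components we write $Y\circ Y'$ for the product divided by the contractions between the top components of $Y$ and those of $Y'$. If the framing variables of $Y'$ are scaled by $s$, this is a formal Laurent series in $s$. A top component $Y$ can be cancelled:
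\begin{equation}\label{cancel}
D\circ Y=0\ \Longrightarrow\ D=0 .
\end{equation}
This holds because the annihilation part of $Y$ is invertible on $\cH[s^{\pm1}]$ and its creation part is $1+O(s)$.

\section{Elliptic Stable Envelopes}

\subsection{The quiver variety and its kernels}

Let $M$ be the space of framed representations $(V,W)$ of the doubled quiver, of dimension $(\bv,\bw)$. Let $G=\prod GL(v_i)$, with Lie algebra $\g$ and moment map $\mu$. A point is stable if $W$ generates $V$, and $\cM=\cM(\bv,\bw)=\mu^{-1}(0)^{st}/G$. The torus $T$ with coordinates $q,t_e,u_r$ acts so that the linear functions on $M$ have the weights
\[
t_ex_b/x_a\quad(e:i_a\to i_b),\qquad qu_r/x_a,\quad qx_a/u_r\quad(i_a=k_r),
\]
where the $x_a$ are the Chern roots. We use elliptic cohomology $\mathrm E_T$ for the curve $\mathbb E=\C^\times/p^\Z$. Over a generic point of $\mathrm E_T(\mathrm{pt})$, the sections of a line bundle on $\mathrm E_T(\cM)$ form a space of dimension $\dim H^*(\cM^T)$. We call them elliptic classes.

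\begin{dfn}
A \emph{kernel} of degree $\bv$ is a holomorphic function $S$ on $(\C^\times)^\ell$, symmetric in the variables of each color, with the following properties.
\begin{itemize}
\item[(i)] Under $x_a\mapsto px_a$, the function $\widehat S=S/\zeta(\bx;\bu)$ is multiplied by
\[
z_i\,\hbar^{\,w_i-d_i-\sum_{b>a}a_{ii_b}},\qquad i=i_a .
\]
\item[(ii)] As a class in $\mathrm E_{G\times T}(M)=\mathrm E_{G\times T}(\mathrm{pt})$, it restricts to zero on $M\setminus\mu^{-1}(0)$.
\end{itemize}
The space of kernels is denoted by $\cS_\bv(\bu;z)$. We put $\wt S=\bw-A\bv$.
\end{dfn}

By \eqref{mult}, condition (i) does not depend on the order of the variables. It says that $S$ is a section of $\Theta(T^{1/2}M)\otimes\mathcal U$, where $T^{1/2}M$ is a polarization and $\mathcal U$ is the K\"ahler line bundle at a shift of $z$ by powers of $\hbar$.

Condition (ii) is empty for $\ell=1$. In general it implies the wheel condition
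\begin{equation}\label{wheel}
S=0\quad\text{if } x_a=u_r/q,\ x_b=qu_r,\quad i_a=i_b=k_r .
\end{equation}
To see this, take the point of $M$ whose only nonzero coordinates have the weights $qx_a/u_r$ and $qu_r/x_b$. It has $\mu\neq0$, and \eqref{wheel} describes its stabilizer in the maximal torus.

Let $\iota:\cM\to M^{st}/G$ be the inclusion.

\begin{thm}[Okounkov]\label{Ok}
For generic parameters, the equation $S|_{M^{st}}=\iota_*\alpha_S$ defines an isomorphism $S\mapsto\alpha_S$ from $\cS_\bv(\bu;z)$ onto the space of elliptic classes of $\cM$.
\end{thm}

Indeed, \cite[Theorem 2]{Ok2} states that restriction to $M^{st}$, on sections supported on $\mu^{-1}(0)$, is injective with torsion cokernel. The map $\iota_*$ is generically injective because it is adjoint to $\iota^*$, which is surjective by \cite{MN}. The kernel $S$ is the \emph{nonabelian stable envelope} of $\alpha_S$. Informally $S=\theta(\hbar\g)\alpha_S$, where $\theta$ and $\phi$ of a representation mean the products over its weights.

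The spaces $\cS_\bv$ are the generic fibers of a coherent sheaf on an abelian variety. Hence they have bases $S_\la(\bu;z)$ which are meromorphic in $(q,t_e,\bu,z)$. We choose them so that $\widehat S_\la$ is invariant under common scaling of $\bx$ and $\bu$, and we write $S_\emptyset=1$ for $\bv=0$. If $\cM^T$ is finite, one may take for $\alpha_{S_\la}$ the stable envelopes of the fixed points.

\subsection{Shuffle product}

For $S''\in\cS_{\bv''}(\bu'';z)$ and $S'\in\cS_{\bv'}(\bu';z\hbar^{\wt S''})$ put
\begin{equation}\label{shuffle}
S'\star S''=\frac1{\bv'!\,\bv''!}\operatorname{Sym}\Bigl[S'(\bx')S''(\bx'')\prod_{y'\in\bx'\cup\bu'}\ \prod_{y''\in\bx''\cup\bu''}\zeta(y',y'')\Bigr].
\end{equation}
Here $\bv!=\prod v_i!$, and $\operatorname{Sym}$ sums over the permutations preserving colors. The product is associative. The next statement lifts Botta's formula \cite{Bo} to kernels.

\begin{prop}\label{star}
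Let $\bu=\bu'\sqcup\bu''$. The product $\star$ is an isomorphism
\[
\bigoplus_{\bv'+\bv''=\bv}\cS_{\bv'}(\bu';z\hbar^{\bw''-A\bv''})\otimes\cS_{\bv''}(\bu'';z)\ \longrightarrow\ \cS_\bv(\bu;z).
\]
On elliptic classes it is the stable envelope for the torus scaling $\bu''$, up to the monomial in $\bx',\bu'$ contained in \eqref{shuffle}.
\end{prop}

\begin{proof}
Condition (i) follows from \eqref{mult}. Let $M_P\subset M$ be the subspace on which $(V'',W'')$ is a subrepresentation, and let $P\subset G$ be the stabilizer of $V''$. The map $\pi:G\times_PM_P\to M$ is proper. On $M_P$ the moment map is block triangular. Its diagonal blocks are $\mu'$ and $\mu''$, and its remaining block is a section of a bundle with Euler class $\prod\theta(\hbar x''/x')$. Hence $S'S''\prod\theta(\hbar x''/x')$ is supported on $\mu^{-1}(0)$. By the localization formula its pushforward under $\pi$ is \eqref{shuffle}, up to the monomial. So \eqref{shuffle} is holomorphic and satisfies (ii).

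A stable point of $\mu^{-1}(0)$ in the image of $\pi$ is attracted to $\cM(\bv-\bv_1,\bw')\times\cM(\bv_1,\bw'')$, where $\bv_1\leq\bv''$ is the dimension of the subrepresentation generated by $W''$. Over the locus $\bv_1=\bv''$ the map $\pi$ is an embedding, and our class is the attracting class. It is holomorphic in the scale of $\bu''$. These properties characterize the stable envelope (\cite[Sec.~3.5]{AO}, \cite[Theorem 1]{Ok1}). Stable envelopes are triangular with generically invertible diagonal, so $\star$ is an isomorphism by Theorem \ref{Ok}.
\end{proof}

The elliptic dynamical $R$-matrix is therefore given by
\begin{equation}\label{R}
S_\kappa(\bu_2)\star S_\la(\bu_1)=\sum_{\la',\kappa'}\bar R(\bu_1,\bu_2;z)^{\la'\kappa'}_{\la\kappa}\;S_{\la'}(\bu_1)\star S_{\kappa'}(\bu_2).
\end{equation}
It preserves the total degree and is invariant under common scaling of $\bu_1,\bu_2$. Associativity of $\star$ gives the dynamical Yang--Baxter equation.

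\subsection{Duality}

Put $z^\dagger=z^{-1}\hbar^{A\bv-\bw}$.

\begin{prop}\label{dual}
There are perfect pairings $\cS_\bv(\bu;z)\times\cS_\bv(\bu;z^\dagger)\to\C$ such that
\[
\langle S'\star S'',\,U''\star U'\rangle=\langle S',U'\rangle\langle S'',U''\rangle .
\]
The right side is zero if $S'$ and $U'$ have different degrees.
\end{prop}

\begin{proof}
Let $\zeta^{op}(\bx;\bu)$ be $\zeta(\bx;\bu)$ with the arguments of each factor reversed. By (i) and \eqref{mult}, the function $SU/\zeta\zeta^{op}$ is elliptic. Up to a monomial, $\zeta\zeta^{op}$ is $\theta(T\cM)\theta(\hbar\g)^2$. Let $\langle S,U\rangle$ be the pushforward to a point, by localization, of $\alpha_S\alpha_U$ divided by this monomial. It is perfect by Poincar\'e duality on $\cM^T$.

By Proposition \ref{star}, the two products are stable envelopes for opposite chambers and dual line bundles. The transpose of one is the inverse of the other \cite[Proposition 3.4]{AO}. No constant appears, since $\zeta\zeta^{op}$ is the product of the same expressions for the two factors and of the cross factors in the two shuffle products.
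\end{proof}

Applying \eqref{sym} to the definitions gives the type II kernels $\cS^*_\bv(\bu;z^*)$ and their product $\star$. The substitution inverts the weights of $M$, so it does not affect (ii). It turns $\zeta(y,y')$ into $\zeta(y',y)|_{p\to p^*}$ times a power of $q$ which depends symmetrically on the two colors. Hence Proposition \ref{dual}, with the pairing rescaled by these powers of $q$, identifies $\cS^*_\bv(\bu;z^*)$ with the dual of $\cS_\bv(\bu;z^*)|_{p\to p^*}$, compatibly with $\star$. In the dual basis $S^*_\nu$ we get
\begin{equation}\label{Rs}
S^*_\nu(\bu_1)\star S^*_\omega(\bu_2)=\sum_{\nu',\omega'}\bar R^*(\bu_1,\bu_2;z^*)^{\nu\omega}_{\nu'\omega'}\;S^*_{\omega'}(\bu_2)\star S^*_{\nu'}(\bu_1),\qquad \bar R^*=\bar R|_{p\to p^*}.
\end{equation}

\subsection{Generation}

\begin{thm}\label{gen}
\begin{itemize}
\item[(a)] Let $\ell=|\bv|\geq2$ and $w_i>2\sum_jg_{ij}v_j$ for all $i$. Then $\cS_\bv(\bu;z)$ is spanned by the products $S'\star S''$ in which both factors have nonzero degree, taken over all decompositions $\bu=\bu'\sqcup\bu''$.
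\item[(b)] Let $\bv\neq0$, $\bu=\bu^0\sqcup\bu^1$ and $w^1_i>w^0_i+\sum_jg_{ij}v_j$ for all $i$. Then $\cS_\bv(\bu;z)$ is spanned by the products $S^0\star S^1$ and $S^1\star S^0$, where $S^j$ has framing $\bu^j$ and $S^0$ has degree different from $\bv$.
\end{itemize}
The same holds for $\cS^*$.
\end{thm}

\begin{proof}
Let $U\in\cS_\bv(\bu;z^\dagger)$ be orthogonal to all the listed products. We show that $U=0$. It is a section of a line bundle $\cL$ on $\mathbb E^\ell$, whose class is the quadratic form
\[
\sum_{a<b}g_{i_ai_b}(\xi_a-\xi_b)^2+\sum_aw_{i_a}\xi_a^2 .
\]
Let $D_\pm(\bu)\subset\mathbb E^\ell$ be the union of the divisors $x_a=q^{\pm1}u_r$ with $i_a=k_r$. By \eqref{shuffle}, a kernel times $1$ on the right vanishes on $D_-$ of the added framing. A kernel times $1$ on the left vanishes on $D_+$ of the added framing.

(b) By Propositions \ref{star} and \ref{dual}, $U$ is both of the form $1\star U^0$ and of the form $\widetilde U^0\star1$. So it vanishes on $D_+(\bu^1)\cup D_-(\bu^1)$. As a function of $x_1$, of color $i$, it then has $2w^1_i$ zeros. Its degree in $x_1$ is at most $w_i^0+w^1_i+\sum_jg_{ij}v_j$, which is smaller. Hence $U=0$.

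(a) For each decomposition, the same two propositions give $U=U''\star1+1\star U'$. The first term vanishes on $D_-(\bu')$ and the second on $D_+(\bu'')$. Therefore $U=0$ when $x_a=u_r/q$ and $x_b=qu_{r'}$ with $r\neq r'$. By \eqref{wheel} the same is true for $r=r'$. So $U$ vanishes on $Z=D_+\cap D_-$, where $D_\pm=D_\pm(\bu)$.

Locally $D_+$ and $D_-$ are cut out by squarefree monomials in disjoint sets of coordinates. Thus $Z$ is a reduced complete intersection, and its ideal has the Koszul resolution
\[
0\to\cL(-D_+-D_-)\to\cL(-D_+)\oplus\cL(-D_-)\to\cL\otimes\mathcal I_Z\to0 .
\]
By (i), a section $f$ of $\cL(-D_\pm)$ satisfies $f(p\bx)=Cf(\bx)$, where $C$ is $\prod z_i^{-v_i}$ times a monomial in $p$ and $\hbar$. Since $C\notin p^\Z$, the function $f$ vanishes on every orbit of the diagonal $\C^\times$. Hence $H^0(\cL(-D_\pm))=0$.

The class of $\cL(-D_+-D_-)$ is $\sum_{a<b}g_{i_ai_b}(\xi_a-\xi_b)^2-\sum_aw_{i_a}\xi_a^2$. By the hypothesis on $\bw$ it is negative definite, so the inverse bundle is ample. As $\ell\geq2$, Kodaira vanishing gives $H^1(\cL(-D_+-D_-))=0$. Therefore $H^0(\cL\otimes\mathcal I_Z)=0$ and $U=0$.

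No inequality on $q,t_e$ was used, so the result applies to $\cS^*$ through \eqref{sym}.
\end{proof}

\section{Vertex Operators for $\cM(\bv,\bw)$}

\subsection{Definition}

For a kernel $S$ and a symmetric Laurent polynomial $\tau$ put
\begin{equation}\label{I}
I_S(\tau)=\frac1{\bv!}\oint_{|x_a|=1}S(\bx)\,\gamma(\bx;\bu)\,\tau(\bx)\prod_a\frac{dx_a}{2\pi ix_a}
\end{equation}
in the domain
\begin{equation}\label{dom}
|t_e|<1,\qquad |p|<|\hbar|,\qquad |q|<|u_r|<|q|^{-1}.
\end{equation}
Type II requires $|t_e|>1$, so we need to continue \eqref{I}. We use the standard pinching argument; compare \cite[Sec.~10]{Ra}.

\begin{lem}\label{cont}
Let $B$ be a connected complex manifold and let $f$ be holomorphic on $(\C^\times)^\ell\times B$. Let $\eta_j$ be holomorphic functions on $B$ such that $\sum|\eta_j|$ converges locally uniformly and $|\eta_j|<1$ on a nonempty open set $B_0$. Put $x_0=1$. Then
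\[
\oint_{|x_a|=1}\frac{f}{\prod_j(1-\eta_jx_{a_j}/x_{b_j})}\prod_{a=1}^\ell\frac{dx_a}{x_a}
\]
extends meromorphically from $B_0$ to $B$. It has poles only where a product of some $\eta_j$ equals $1$.
\end{lem}

\begin{proof}
Integrate over $x_\ell$ along a cycle which winds once around $0$ and the poles $\eta_jx_a$, and does not wind around the poles $x_b/\eta_k$. This is single valued and holomorphic until a pole of the first kind meets one of the second kind. Locally only finitely many poles are involved, and their contribution is a divided difference at the poles of the first kind. So the result becomes holomorphic after multiplication by $\prod_{j,k}(1-\eta_j\eta_kx_a/x_b)$. It is again an integrand of the given form, and we conclude by induction on $\ell$.
\end{proof}

Thus, for fixed $p$ and a meromorphic family $S$, the number $I_S(\tau)$ is meromorphic in all $q,t_e,u_r,z_i\in\C^\times$. The matrix elements of $\cN(\bx;\bu)$ are symmetric Laurent polynomials in $\bx$.

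\begin{dfn}
For $S\in\cS_\bv(\bu;z)$, the type I vertex operator on a sector with dynamical parameter $z$ is
\[
\Phi[S]=I_S\bigl(\cN(\bx;\bu)\bigr)=\frac1{\bv!}\oint\widehat S(\bx)\,F_{i_1}(x_1)\cdots F_{i_\ell}(x_\ell)\Phi(\bu)\prod_a\frac{dx_a}{2\pi ix_a}.
\]
The type II operator $\Psi^*[S^*]$, for $S^*\in\cS^*_\bv(\bu;z^*)$, is obtained from it by \eqref{sym}. We write $\Phi_\la(\bu)=\Phi[S_\la]$ and $\Psi^*_\nu(\bu)=\Psi^*[S^*_\nu]$.
\end{dfn}

The operator $\Phi[S]$ multiplies $z$ by $\hbar^{\wt S}$ and preserves $z^*$. The operator $\Psi^*[S^*]$ multiplies $z^*$ by $\hbar^{\wt S^*}$ and preserves $z$.

\subsection{Composition and the shuffle product}

\begin{thm}\label{comp}
Scale the framing of $S''$ by $s$, keeping $\widehat S''$ homogeneous. The matrix elements of $\Phi[S']\circ\Phi[S'']$ converge for small $s\ne0$ and continue meromorphically, and
\[
\Phi[S']\circ\Phi[S'']=\Phi[S'\star S''] .
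\]
The map $S\mapsto\Phi[S]$ is injective. The same statements hold for $\Psi^*$.
\end{thm}

\begin{proof}
Work first in the domain \eqref{dom}. By Proposition \ref{OPE}(1), a matrix element of the left side is the expansion in $s$ of
\begin{equation}\label{double}
\frac1{\bv'!\,\bv''!}\oint_{|x'_a|=1,\ |x''_b|=|s|}S'S''\prod\zeta(y',y'')\;\gamma(\bx;\bu)\,\tau(\bx)\prod\frac{dx}{2\pi ix},
\end{equation}
where $\tau$ is the matrix element of $\cN(\bx;\bu)$. The factors which couple the two groups of variables have poles only at
\[
x'=t_ep^mx'',\qquad x'=p^*p^mx'',\qquad x'=qp^mu'',\qquad u'=qp^mx''\qquad(m\geq0).
\]
Hence the expansion converges for $0<|s|<1$. For $|s|$ close to $1$ we can move the $x''_b$ to the unit circle without crossing a pole. Symmetrizing the integrand then gives $I_{S'\star S''}(\tau)$.

Now replace $x''$ by $sx''$ in \eqref{double} and apply Lemma \ref{cont}, with $s\in\C$ as one more parameter and $\tau$ fixed. Up to a power of $s$, the integral is meromorphic in all parameters, and it is holomorphic at $s=0$ when the others are generic. Each Taylor coefficient is $I_{S'}\otimes I_{S''}$ applied to a Laurent polynomial, because this is so on \eqref{dom}. The equality with $I_{S'\star S''}(\tau)$ persists as well. So the theorem holds for generic $q,t_e$ of any size, which includes type II.

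For injectivity, note that
\begin{equation}\label{power}
[\beta_{k,m},\cN(\bx;\bu)]=\Bigl(\mathrm{const}-\sum_{i_a=k}x_a^m\Bigr)\cN(\bx;\bu)\qquad(m\neq0).
\end{equation}
Hence the matrix elements of $\cN$ span all symmetric Laurent polynomials. On \eqref{dom}, if $I_S(\tau)=0$ for all $\tau$, then all Fourier coefficients of $S\gamma$ vanish and $S=0$. So some minor $\det I_{S_\la}(\tau_\kappa)$ of full size is a nonzero meromorphic function.
\end{proof}

By injectivity, composition of vertex operators determines the shuffle product. This is Conjecture \ref{conj}(2).

\section{The $\mathrm K$-Theoretic Vertex Functions}

The vertex function with descendant $\tau$ is
\[
\mathrm{Vertex}^\tau(z)=\sum_dz^d\,\mathrm{ev}_{\infty*}\bigl(\widehat{\mathcal O}_{vir}\otimes\mathrm{ev}_0^*\tau\bigr)\in\mathrm K_{T\times\C^\times_p}(\cM)_{loc}[[z]] .
\]
The term $z^d$ is computed on the space of quasimaps $\mathbb P^1\dashrightarrow\cM$ of degree $d$ which are nonsingular at $\infty$, and $\C^\times_p$ rotates $\mathbb P^1$. The next result is used only in this section.

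\begin{thm}[{\cite[Theorem 3 and Sec.~1.3]{Ok2}}]\label{OkInt}
There are an invertible $p$-Gamma class $\Gamma_\cM$ and constants $C_i\neq0$, independent of $S$, $\tau$ and $z$, such that for small $z$
\[
I_S(\tau)=\chi\bigl(\cM,\ \alpha_S\otimes\Gamma_\cM\otimes\mathrm{Vertex}^\tau(Cz)\bigr).
\]
\end{thm}

In \cite{Ok2} this is stated as follows: the vertex with descendants sends $\Gamma_\cM\otimes\alpha_S$ to $S$ times the Gamma class of the quotient stack. Pairing with $\tau$ by Weyl's integration formula gives \eqref{I}. Indeed, up to a constant, $\theta(\hbar\g)\gamma$ equals $\phi(\g/\mathfrak t)\phi(\hbar\g)/\phi(M^\vee)$, where $\mathfrak t$ is the Cartan subalgebra. The constants $C_i$ account for the shift of $z$ in (i) and for the polarization.

\begin{thm}\label{VF}
On a sector of weight $h$, put $\mathcal D=\prod_ax_a^{d_{i_a}-h_{i_a}}$. Up to a monomial in the parameters,
\[
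\langle0|\Phi[S]|0\rangle=\chi\bigl(\cM,\ \alpha_S\otimes\mathcal D\otimes\Gamma_\cM\otimes\mathrm{Vertex}^1(Czp^{\,d-h})\bigr).
\]
The matrix elements of $\Phi[S]$ span exactly the functions $\chi(\cM,\alpha_S\otimes\Gamma_\cM\otimes\mathrm{Vertex}^\tau(Cz))$ for all descendants $\tau$. The same holds for compositions, with $\alpha_S$ the stable envelope of the product of the classes.
\end{thm}

\begin{proof}
The vacuum matrix element of $\cN$ is a monomial in the parameters times $\mathcal D$. This descendant is a product of determinants of tautological bundles. On a fixed quasimap, the fiber of such a determinant at $0$ is its fiber at $\infty$ times $p$ to the degree. So inserting $\mathcal D$ multiplies the vertex function by $\mathcal D$ and shifts $z_i$ by $p^{d_i-h_i}$. By \eqref{power} the other matrix elements give all $\tau$. Now apply Theorem \ref{OkInt}, Theorem \ref{comp} and Proposition \ref{star}.
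\end{proof}

Since $\alpha_S$ is arbitrary, all components of the vertex function are obtained. This is Conjecture \ref{conj}(3).

\section{Exchange Relations of the Vertex Operators}

Theorem \ref{comp}, \eqref{R} and \eqref{Rs} give at once the following identities of meromorphic functions. The $R$-matrices are evaluated on the source sector, and no invariance under dynamical shifts is needed.

\begin{cor}
We have
\begin{align*}
\Phi_\kappa(\bu_2)\circ\Phi_\la(\bu_1)&=\sum\bar R^{\la'\kappa'}_{\la\kappa}\;\Phi_{\la'}(\bu_1)\circ\Phi_{\kappa'}(\bu_2),\\
\Psi^*_\nu(\bu_1)\circ\Psi^*_\omega(\bu_2)&=\sum\Psi^*_{\omega'}(\bu_2)\circ\Psi^*_{\nu'}(\bu_1)\;\bar R^{*\nu\omega}_{\nu'\omega'} .
\end{align*}
\end{cor}

The relation between the two types is harder, because $E_i$ and $F_i$ do not commute.

\begin{thm}\label{local}
Let $S\in\cS_\bv(\bu;z)$ and $S^*\in\cS^*_{\bv^*}(\bu^*;z^*)$, and scale $\bu^*$ by $s$. Then
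\begin{equation}\label{loc}
\Phi[S]\circ\Psi^*[S^*]=\Psi^*[S^*]\circ\Phi[S]
\end{equation}
as formal series in $s$. In particular, every matrix element of either side is a Laurent polynomial in $s$.
\end{thm}

\begin{proof}
The powers of $s$ are bounded below on the left and above on the right, so the last claim follows from \eqref{loc}. We prove \eqref{loc} by induction on $|\bv|+|\bv^*|$, for all framings and sectors.

\emph{Step 1: $|\bv|,|\bv^*|\leq1$.} By Proposition \ref{OPE}(2) we may assume $\bv=\bv^*=\alpha_i$. We drop the index $i$ from $z,z^*,h,d$. Let
\[
P(y)=\prod_{k_r=i}(y-u_r),\qquad P^*(x)=\prod_{k^*_r=i}(x-u^*_r),\qquad
\mathsf A(x)=\sum_{m\in\Z}I_S(x^{-m})\,x^m,
\]
and let $\mathsf B(y)$ be the series analogous to $\mathsf A$ for $S^*$. On \eqref{dom}, $\mathsf A$ is the Laurent expansion of
\[
S\gamma=\widehat S(x)\prod_{k_r=i}x^{-1}\frac{\phi(pu_r/qx)}{\phi(qu_r/x)} .
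\]
By (i) this function satisfies
\begin{equation}\label{recA}
\mathsf A(px)P(px/q)=z\hbar^{-d}\,\mathsf A(x)P(qx).
\end{equation}
The factor $P(x/q)$ removes the poles $x=qu_r$ of $S\gamma$, so $S\gamma\,P(x/q)$ is holomorphic for $|p|\leq|x|\leq1$. Therefore \eqref{recA} is an identity between Laurent coefficients, and it continues to all parameters. Applying \eqref{sym} and putting $y=qx$, we also get
\begin{equation}\label{recB}
\mathsf B(px/q)P^*(px)=z^{*-1}\hbar^{d}\,\mathsf B(qx)P^*(x).
\end{equation}
Let $\tau(x)$ be a matrix element of the normal ordered product of $\psi_i(x)$ and the top components. By Proposition \ref{OPE}(2) and (3), the corresponding matrix element of the difference of the two sides of \eqref{loc} is a multiple of the constant term in $x$ of
\[
q^{h}\,\mathsf A(x)P(qx)\,\mathsf B(qx)P^*(x)\,\tau(x)\;-\;q^{-h}\,\mathsf A(x)P(x/q)\,\mathsf B(x/q)P^*(x)\,\tau(x/p).
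\]
For each power of $s$ this constant term is a finite sum. Replace $x$ by $px$ in the second term. By \eqref{recA} and \eqref{recB} it becomes $\hbar^{-h}z/z^*$ times the first term. Since $z^*=z\hbar^{-h}$, the difference is zero.

\emph{Step 2: products.} Write $\Psi^*=\Psi^*[S^*]$, and suppose that \eqref{loc} holds for two kernels $S'$ and $S''$. Then
\[
\Psi^*\circ\Phi[S']\circ\Phi[S'']=\Phi[S']\circ\Psi^*\circ\Phi[S'']=\Phi[S']\circ\Phi[S'']\circ\Psi^*
\]
as formal series in the three scales. On the far left and far right, the coefficient of a given power of $s$ involves only finitely many matrix elements of $\Phi[S']\circ\Phi[S'']$. By Theorem \ref{comp}, \eqref{loc} holds for $S'\star S''$.

\emph{Step 3: induction.} By \eqref{sym} we may assume $|\bv|\geq2$. Add framing variables $\bu^1$ so that Theorem \ref{gen}(a) applies. It expresses $S\star1$ as a sum of products of kernels of smaller degree. By induction and Step 2, \eqref{loc} holds for $S\star1$. We have $\Phi[S\star1]=\Phi[S]\circ\Phi(\bu^1)$, and \eqref{loc} holds for the top component $\Phi(\bu^1)$ by Proposition \ref{OPE}(2). Hence
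\[
\bigl(\Phi[S]\circ\Psi^*-\Psi^*\circ\Phi[S]\bigr)\circ\Phi(\bu^1)=0,
\]
and \eqref{cancel} finishes the proof.
\end{proof}

Write $\W[S,S^*]$ for the operator \eqref{loc}. Each of its matrix elements is a finite sum of products of a function of $\bu$ and a function of $\bu^*$. So it is defined whenever $\bu$ and $\bu^*$ are each generic, whatever their relative position.

\begin{cor}\label{fusion}
When both framings of the second factor are scaled by a small $s$, the following product converges. It continues meromorphically, and
\begin{equation}\label{fus}
\W[S_1,S_1^*]\circ\W[S_2,S_2^*]=\W[S_1\star S_2,\ S_1^*\star S_2^*].
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{local}, the left side equals $(\Phi[S_1]\circ\Phi[S_2])\circ(\Psi^*[S_1^*]\circ\Psi^*[S_2^*])$ as a formal series in the four scales. Expand in the scale of the type II framings relative to the type I framings. By Theorem \ref{comp}, each coefficient converges to the corresponding coefficient of the right side. By Theorem \ref{local}, only finitely many of these are nonzero.
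\end{proof}

\section{The $L$-Operator}

\subsection{The $L$-operator on $\cF_\bL$}

For $S\in\cS_\bv(q\bu;z)$ and $S^*\in\cS^*_{\bv^*}(\bu;z^*)$ we set
\[
L[S,S^*]=\W[S,S^*],\qquad L_{\la\nu}(\bu)=L[S_\la(q\bu),S^*_\nu(\bu)] .
\]
These operators preserve $\cF_\bL$. For a single framing variable $u$ of color $k$, the corner entry is
\[
K_k(u)=L_{\emptyset\emptyset}(u)=\no{\Phi_k(qu)\Psi_k^*(u)},\qquad\text{with oscillator part }\ \X\Bigl(\frac{p^{*m}-p^m}{1-p^m}\beta_{k,m};u\Bigr).
\]
For this framing there is, up to scale, one kernel of each type with one variable. We label it by $\square$. Define the half currents as in \cite{JKOS}:
\begin{align*}
F^+_k(u)&=\oint_{1<|x/u|<|p|^{-1}}\frac{\theta(\hbar^{d_k}x/z_ku)}{\theta(x/u)}\,F_k(x)\frac{dx}{2\pi ix},\\
E^+_k(u)&=\oint_{1<|qy/u|<|p^*|^{-1}}\frac{\theta^*(\hbar^{-d_k}z^*_kqy/u)}{\theta^*(qy/u)}\,E_k(y)\frac{dy}{2\pi iy}.
\end{align*}
Here $z$ and $z^*$ are read on the sector on which the current acts.

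\begin{prop}\label{Gauss}
Up to the normalization of the two kernels,
\[
L_{\square\emptyset}(u)=F_k^+(u)K_k(u),\qquad L_{\emptyset\square}(u)=K_k(u)E^+_k(u).
\]
\end{prop}

\begin{proof}
By (i), the ratio $S_\square/\zeta(x,qu)$ is the theta quotient in $F_k^+$. The contour for $\Phi_\square(qu)$ separates the poles $\hbar up^m$ from the poles $up^{-m}$, where $m\geq0$. The contraction $x-u$ with $\Psi_k^*(u)$ cancels the pole $x=u$. So we may integrate over a circle $|u|<|x|<|u/p|$, on which $F_k(x)K_k(u)$ converges.

Similarly, the contour for $\Psi^*_\square(u)$ separates $up^{*m}/q$ from $qup^{*-m}$, and the pole $y=qu$ is cancelled. Since $|p|<|\hbar|^2$, we may use a circle $|u/q|<|y|<|qu/p^*|$, on which $K_k(u)E_k(y)$ converges. Dividing $S_\square^*$ by the type II factor $\zeta(u,y)$ gives the theta quotient in $E^+_k$.
\end{proof}

Thus the first Gauss coordinates of $L$ are $K_k$, $F_k^+$ and $E_k^+$. Put
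\[
\varrho_{kl}(w)=\exp\sum_{m\neq0}\frac{p^m(q^m-q^{-m})}{m(1-p^m)}\,c(m)^{-1}_{kl}\,w^m .
\]
Let $R(\bu_1,\bu_2;z)$ be $\bar R$ times the product of the $\varrho_{kl}(u_2/u_1)$ over all $u_1\in\bu_1$ and $u_2\in\bu_2$, of colors $k$ and $l$. Let $R^*=R|_{p\to p^*}$, evaluated at $z^*$.

\begin{thm}\label{RLL}
The following identities of meromorphic functions hold, with $R$ and $R^*$ evaluated on the source sector:
\begin{align}
\sum R^{\la'\kappa'}_{\la\kappa}L_{\la'\nu}(\bu_1)L_{\kappa'\omega}(\bu_2)&=\sum L_{\kappa\omega'}(\bu_2)L_{\la\nu'}(\bu_1)R^{*\nu\omega}_{\nu'\omega'},\label{eRLL}\\
\Phi_\kappa(q\bu_2)L_{\la\nu}(\bu_1)&=\sum R^{\la'\kappa'}_{\la\kappa}L_{\la'\nu}(\bu_1)\Phi_{\kappa'}(q\bu_2),\label{intI}\\
L_{\la\nu}(\bu_1)\Psi^*_\omega(\bu_2)&=\sum\Psi^*_{\omega'}(\bu_2)L_{\la\nu'}(\bu_1)R^{*\nu\omega}_{\nu'\omega'} .\label{intII}
\end{align}
\end{thm}

\begin{proof}
Replace the products by $\circ$ and $R,R^*$ by $\bar R,\bar R^*$. By \eqref{fus}, \eqref{R} and \eqref{Rs}, both sides of \eqref{eRLL} become $\W[S_\kappa\star S_\la,\,S^*_\nu\star S^*_\omega]$. The other two relations are the cases in which the second factor has no type II framing, or no type I framing. It remains to restore the scalars. From \eqref{contr},
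\[
\frac{\langle\Phi_l(qu_2)K_k(u_1)\rangle}{\langle K_k(u_1)\Phi_l(qu_2)\rangle}=\varrho_{kl}(u_2/u_1),\qquad
\frac{\langle K_k(u_1)\Psi^*_l(u_2)\rangle}{\langle\Psi^*_l(u_2)K_k(u_1)\rangle}=\varrho_{kl}(u_2/u_1)\big|_{p\to p^*}.
\]
These give \eqref{intI} and \eqref{intII}, and their quotient gives \eqref{eRLL}.
\end{proof}

The next theorem shows that $L$ is determined by the currents. In particular, any universal $L$-operator with these Gauss coordinates acts on $\cF_\bL$ by the formula which is assumed in \cite[Sec.~8.2]{KS}.

\begin{thm}\label{rigid}
For each color, let $L'_{\la\nu}(u)$ be operators on $\cF_\bL$ which shift sectors as $L_{\la\nu}(u)$ does. Suppose that their products converge in radial order, continue meromorphically and satisfy \eqref{eRLL}. If $L'$ and $L$ have the same entries $\emptyset\emptyset$, $\square\emptyset$ and $\emptyset\square$, then $L'=L$.
\end{thm}

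\begin{proof}
By \eqref{eRLL} and Proposition \ref{star}, the normalized products of entries of $L'$ define a bilinear function $L'[S,S^*]$ for every generic framing. It does not depend on the order of the framing variables, and it satisfies \eqref{fus}. We prove $L'[S,S^*]=L[S,S^*]$ by induction on $|\bv|+|\bv^*|$. It is enough to treat a single framing variable $u$, and total degree at most one is the hypothesis.

In higher degree, we claim that after adding framing variables $\bu^1$ the tensor $(S\star1)\otimes(S^*\star1)$ is a sum of tensors $(S_1\star S_2)\otimes(S_1^*\star S_2^*)$ in which both pairs $(S_j,S_j^*)$ have positive total degree. Then induction gives $(L'-L)[S,S^*]\circ L_{\emptyset\emptyset}(\bu^1)=0$, and \eqref{cancel} concludes. If $|\bv|\geq2$ or $|\bv^*|\geq2$, the claim follows from Theorem \ref{gen}(a) for one tensor factor and Proposition \ref{star} for the other.

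Let $\bv=\bv^*=\alpha_k$, and add one variable $u'$ of color $k$. The spaces $\cS_{\alpha_k}$ and $\cS^*_{\alpha_k}$ are now two-dimensional. The tensors
\[
(S_\square\star1)\otimes(1\star S^*_\square),\qquad(1\star S_\square)\otimes(S^*_\square\star1),
\]
for the two orders of $u$ and $u'$, give four points of $\mathbb P(\cS_{\alpha_k})\times\mathbb P(\cS^*_{\alpha_k})$. Their first coordinates are the sections of a line bundle of degree two on $\mathbb E$ which vanish at $u'$, $\hbar u$, $u$ and $\hbar u'$. These are distinct for generic $u'/u$, and they coincide in two pairs at $u'=u$. So their cross ratio is a nonconstant $p$-periodic meromorphic function of $u'/u$. Likewise, the cross ratio of the second coordinates is nonconstant and $p^*$-periodic. The group generated by $p$ and $p^*$ is not discrete in $\C^\times$, so the two cross ratios are different functions. Hence the four points do not lie on a curve of bidegree $(1,1)$. The four tensors therefore span $\cS_{\alpha_k}\otimes\cS^*_{\alpha_k}$.
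\end{proof}

\subsection{Intertwining relations}

Following \cite[Sec.~8.2]{KS}, the standard comultiplication is
\[
\Delta(L_{\la\nu}(\bu))=\sum_{\la'}L_{\la\la'}(q^{c}\bu)\,\widetilde\otimes\,L_{\la'\nu}(\bu),
\]
where $c$ is the level of the second factor. The tensor product $\widetilde\otimes$ identifies $z^*$ of the first factor with $z$ of the second. By \eqref{eRLL}, $\cF_\bL$ is a level-one module for the $RLL$ relations. By the dynamical Yang--Baxter equation, the matrices $R$ make the space with basis $|\kappa\rangle$ dual to $S_\kappa$ into a level-zero module. By Theorem \ref{Ok} and Proposition \ref{dual}, this space is the elliptic cohomology of $\bigsqcup_\bv\cM(\bv,\bw)$.

Put $\Phi=\sum_\kappa|\kappa\rangle\,\widetilde\otimes\,\Phi_\kappa$. Relation \eqref{intI} is the equation $\Phi\,L_{\la\nu}=\Delta(L_{\la\nu})\,\Phi$ written in components, and \eqref{intII} is its type II counterpart; compare \cite[Proposition 8.4]{KS}.

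\begin{dfn}
Fix $\bL$ and a generic $\bu_2$. A \emph{type I intertwiner} is a family of operators $\Theta_\kappa$ on $\cF_\bL$, shifting sectors as $\Phi_\kappa(q\bu_2)$ does, which satisfies \eqref{intI} for all framings $\bu_1$ after meromorphic continuation in $\bu_1$. For $\la=\kappa=\emptyset$ the matrix $R$ is a scalar, and we require the relation as an identity of series:
\begin{equation}\label{top}
\Theta_\emptyset\circ L_{\emptyset\nu}(\bu_1)=L_{\emptyset\nu}(\bu_1)\circ\Theta_\emptyset .
\end{equation}
Here $\circ$ divides by the same contractions as for $\Phi_\emptyset$. Type II intertwiners are defined in the same way by \eqref{intII}.
\end{dfn}

\begin{thm}\label{unique}
The type I intertwiners are exactly the scalar multiples of $\Phi(q\bu_2)=(\Phi_\kappa(q\bu_2))_\kappa$. The type II intertwiners are exactly the scalar multiples of $(\Psi^*_\omega(\bu_2))_\omega$.
\end{thm}

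\begin{proof}
By \eqref{sym} it suffices to treat type I. The family $\Phi_\kappa$ is an intertwiner by Theorem \ref{RLL} and Proposition \ref{OPE}(2). Let $\Theta$ be any intertwiner, extended linearly to $\Theta[S]$.

\emph{The top component.} Write $\Phi_\emptyset=\Phi_-\Phi_0\Phi_+$, with creation part $\Phi_-$, zero modes $\Phi_0$ and annihilation part $\Phi_+$. Write $K_\mp$ for the creation and annihilation parts of $K_j(u)$. On each sector $\sigma$ we can write $\Theta_\emptyset=\Phi_-\Phi_0Y_\sigma\Phi_+$. If $K_j$ maps $\sigma$ to $\sigma'$, then \eqref{top} with $\nu=\emptyset$ becomes
\[
K_-^{-1}Y_{\sigma'}K_-=K_+Y_\sigma K_+^{-1}.
\]
The left side is a power series in $u$ and the right side is one in $u^{-1}$. So both are constant, $Y_{\sigma'}=Y_\sigma$, and this operator commutes with $K_\pm$. All modes $\beta_{j,m}$ occur in $K_\pm$ with nonzero coefficients. Hence $Y_\sigma$ commutes with the Heisenberg algebra and is a scalar.

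Next, \eqref{top} with $\nu=\square$ shows that this scalar is unchanged under the shift of sectors made by $L_{\emptyset\square}=K_jE_j^+\neq0$. These two kinds of shifts connect all sectors of $\cF_\bL$. Therefore $\Theta_\emptyset=C\Phi_\emptyset$ for one constant $C$.

\emph{The other components.} Put $D=\Theta-C\Phi$, and suppose that $D$ vanishes on all kernels of degree smaller than $\bv\neq0$. Put $\bu^0=q\bu_2$, and take $\bu^1=q\bu_1$ generic and as large as Theorem \ref{gen}(b) requires. Relation \eqref{intI} with $\nu=\emptyset$ says that the two rules
\[
S^0\star S^1\mapsto D[S^0]\circ L[S^1,1],\qquad S^1\star S^0\mapsto L[S^1,1]\circ D[S^0]
\]
define the same linear map on $\cS_\bv(\bu^0\sqcup\bu^1;z)$. This map vanishes on the products of either kind in which $S^0$ has degree different from $\bv$. By Theorem \ref{gen}(b) it is zero. Taking $S^1=1$ gives $D[S^0]\circ L_{\emptyset\emptyset}(\bu_1)=0$ for every $S^0$ of degree $\bv$. By \eqref{cancel}, $D[S^0]=0$. Induction on $\bv$ gives $\Theta=C\Phi$.
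\end{proof}

This is Conjecture \ref{conj}(1), and the proof of Theorem \ref{main} is complete.

\end{document}
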